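\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathcal T}
\newcommand{\FOR}{\mathrm{FOR}}
\newcommand{\FPR}{\mathrm{FPR}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\one}{\mathbf 1}
\newcommand{\One}{\mathsf{One}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Confusion for Linear Operators,\\ with Applications to Rank Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that first-order logic with rank operators is strictly weaker than
fixed-point logic with rank operators: it cannot evaluate monotone circuits.
This remains true if the characteristic is an argument of the rank operator,
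and if one adds every linear-algebraic operator over every field, together with
solvability of linear equations over the integers. The proof adapts the method
of confusion, which was developed for wreath products of forest algebras. We
also show that each additional level of nested rank operators increases
expressive power, and that a polylogarithmic number of fixed-point stages does
not suffice when the primes are fixed.
\end{abstract}

\section{Introduction}

Linear algebra entered finite model theory through the search for a logic that
captures polynomial time. Fixed-point logic with counting cannot tell whether a
system of linear equations over a finite field is solvable~\cite{abd}, and
Dawar, Grohe, Holm and Laubner~\cite{dghl} responded by introducing operators
that return the rank of a definable matrix modulo a prime. This gives two
logics: $\FOR$, first-order logic with rank operators, and $\FPR$, which also
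has fixed points. Gr\"adel and Pakusa~\cite{gp} later made the prime an
argument of the operator. We write $\FOR^*$ and $\FPR^*$ for these stronger
versions.

Even without fixed points, rank is powerful. The logic $\FOR$ counts, defines
undirected reachability, and defines the query that Cai, F\"urer and
Immerman~\cite{cfi} showed to be beyond fixed-point logic with counting. Do
fixed points add anything to it? The question goes back to the first work on
these logics~\cite{dghl,holm}, and we know of no published answer. The obvious
candidate for a separation is the value of a monotone circuit, also known as
alternating reachability. On ordered structures, first-order logic with rank
modulo $p$ captures $\mathrm{Mod}_p\mathrm L$~\cite{dghl}, so a separation
there would separate this class from polynomial time. In this paper we settle
the question for general finite structures.

The existing lower bounds are of two kinds, and neither gives an answer. Those
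of the first kind separate weaker logics from least fixed points.
Dahlhaus~\cite{dahlhaus} and Kolaitis~\cite{kolaitis} did this for stratified
programs, and hence for transitive closure, and Dawar and Ferreira
Santos~\cite{ds} did it for a logic of limited recursion. These logics are
contained in fixed-point logic with counting, and so cannot compute ranks over
finite fields. The bounds of the second kind do apply to rank. Gr\"adel and
Pakusa~\cite{gp}, and then Dawar, Gr\"adel and Pakusa~\cite{dgp}, showed that
linear algebra in other characteristics cannot solve equations modulo a given
prime. Lichter~\cite{lichter} separated $\FPR^*$ from polynomial time, and this
was extended to all linear-algebraic operators over fields in~\cite{dgl}. But
the queries used there remain undefinable when fixed points are added.

For {\it trees}, there is a method designed to defeat any bounded nesting of
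strong operators. Boja\'nczyk, Straubing and Walukiewicz~\cite{bsw} identify
the nesting of temporal operators with the wreath product of forest algebras.
To fool a product with one more factor, they take two forests that the earlier
factors cannot distinguish and substitute them into a term with many holes. The
earlier factors are then blind to the way the holes were filled, and it only
remains to fool the last one. For operators that count paths, the terms which
achieve this are those with {\it horizontal confusion}: fixing a few holes
leaves every value attainable. It follows that no nesting of such operators
evaluates boolean expressions.

We carry this argument over to linear algebra. Trees themselves will not do,
because a walk that enters a subtree and comes back returns to the node it
left, and this lets a matrix multiply the contributions of siblings. We use
instead the circuit that evaluates an iterated sum $x+y+z$ modulo a prime $q$.
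It fools one operator of any characteristic other than $q$. By substituting
such circuits into one another, with $q=2$ and $q=3$ in turn, we fool all
characteristics. The results are as follows.

\begin{enumerate}[(1)]
\item Circuit value is not definable in first-order logic with counting, all
linear-algebraic operators over all fields, and solvability over $\Z$. With
operators of bounded arity, circuits of size $n$ require formulas of depth
$\Omega(\log n)$. (Theorem~\ref{thm:main}.)

\item Consequently $\FOR$ is strictly weaker than $\FPR$, and $\FOR^*$ is
strictly weaker than $\FPR^*$. (Corollary~\ref{cor:sep}.) The partition
computed by colour refinement is not definable in $\FOR^*$ either.
(Corollary~\ref{cor:cr}.)

\item For every $r$, some formula with $r+1$ nested rank operators is not
equivalent to any formula with $r$ of them, whatever their arities and
characteristics. (Theorem~\ref{thm:nesting}.)

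\item If one characteristic is excluded and the number of variables is bounded,
the depth needed is $\Omega(\sqrt n/\log n)$. Thus $\FPR$ cannot evaluate
circuits in polylogarithmically many stages. (Theorem~\ref{thm:poly} and
Corollary~\ref{cor:stages}.)
\end{enumerate}

\noindent{\it Plan of the paper.} Sections~\ref{sec:circuits}
and~\ref{sec:logic} describe the circuits and the logics.
Section~\ref{sec:similar} contains the algebra needed to fool one operator, and
Section~\ref{sec:confusion} deals with nested operators.
Section~\ref{sec:app} derives results (1)--(3), and Section~\ref{sec:poly}
proves~(4).

Several ingredients besides the scheme of~\cite{bsw} are borrowed. Gadgets that
hide a sum are due to Immerman~\cite{immerman} and to~\cite{cfi}. The closest
earlier construction is that of~\cite{ds}, which presents trees of sums modulo
a prime as instances of a fixed-point query. The use of a symmetry group whose
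order is prime to the characteristic comes from~\cite{gp,dgp}, and the use of
simultaneous similarity from Dawar and Holm~\cite{dh}. Our similarity matrix
spreads a discrepancy over many positions, as Lichter's do~\cite{lichter}. We
define it in a Fourier basis, a device familiar from proof
complexity~\cite{bgip}. The new points are the choice of the phases by a
recursive majority vote, and the composition of circuits for different primes.


\section{Circuits and Sum Networks}\label{sec:circuits}

All structures are finite and nonempty. They have a binary relation $E$ and
unary relations $\mathsf{And}$, $\mathsf{Or}$ and $\One$. A {\it circuit} is a
structure in which $E$ is acyclic and each element, or {\it gate}, is exactly
one of an AND gate, an OR gate, or a constant. If $E(x,y)$ holds, then $x$ is
an {\it input} of $y$ and $y$ is a {\it successor} of $x$. Constants have no
inputs, and $\One$ is the set of true constants. The other gates are evaluated
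as usual. The {\it circuit value query} selects the true gates. It is definable
in least fixed-point logic, since the true gates form the least set that
contains $\One$, every OR gate with some input in the set, and every AND gate
with all inputs in the set.

A {\it pair} $C=(C_0,C_1)$ consists of two circuits that differ only in the
relation $\One$, with a designated gate, the {\it output}, that is false in
$C_0$ and true in $C_1$. In the {\it basic pair} each circuit is a single
constant.

Let $q$ be a prime. A {\it sum network} over $\F_q$ is a finite directed
acyclic graph $N$. Nodes without inputs are {\it sources}. A {\it labelling} is
a map $\lambda$ from the sources to $\F_q$. We extend it to all nodes by making
$\lambda(v)$ the sum of the values at the inputs of $v$.

Given a pair $C$ and a labelling $\lambda$, we build a circuit $N[C,\lambda]$.
\begin{itemize}
\item For each source $v$ and $a\in\F_q$ it contains a copy of $C_1$ if
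$a=\lambda(v)$, and a copy of $C_0$ otherwise. The output of this copy is
called $(v,a)$.
\item For each other node $v$, with inputs $v_1,\ldots,v_r$, it contains an OR
gate $(v,a)$ for every $a\in\F_q$, and an AND gate $(v;b_1,\ldots,b_r)$ for all
$b_1,\ldots,b_r\in\F_q$. This AND gate has the inputs
$(v_1,b_1),\ldots,(v_r,b_r)$ and the single successor $(v,b_1+\cdots+b_r)$.
\end{itemize}
The gates introduced for $v$ are said to {\it lie on} $v$. Only the relation
$\One$ depends on $\lambda$.

A second labelling $g$ defines a permutation $\pi_g$ of the gates:
\[
(v,a)\mapsto(v,a+g(v)),\qquad
(v;b_1,\ldots,b_r)\mapsto(v;b_1+g(v_1),\ldots,b_r+g(v_r)).
\]
At a source $v$, it sends each gate of the copy with output $(v,a)$ to the same
gate of the copy with output $(v,a+g(v))$. Clearly $\pi_g\pi_{g'}=\pi_{g+g'}$.

\begin{lem}\label{lem:network}
The gate $(v,a)$ is true in $N[C,\lambda]$ if and only if $a=\lambda(v)$. The
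map $\pi_g$ is an isomorphism from $N[C,\lambda]$ to $N[C,\lambda+g]$.
\end{lem}

\begin{proof}
The first claim holds at sources by definition. At any other node, by
induction, the only true AND gate is $(v;\lambda(v_1),\ldots,\lambda(v_r))$,
and its successor is $(v,\lambda(v))$. The map $\pi_g$ preserves $E$ because
$g(v)=\sum_i g(v_i)$. It preserves $\One$ because $a=\lambda(v)$ is equivalent
to $a+g(v)=(\lambda+g)(v)$.
\end{proof}


\section{Logics with Linear Operators}\label{sec:logic}

We set up one language of integer-valued terms that contains all the logics
without fixed points mentioned above. A formula is a term whose values are $0$
and $1$.

\subsection{Operators and terms}

An {\it operator} $Q$ assigns an integer to every family
$(M_i)_{i\in\Z^j}$ of square integer matrices with a common finite nonempty
index set. Here $j\ge0$ depends only on $Q$. Let $q$ be a prime. We call $Q$
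{\it $q$-stable} if
\[
Q\big((SM_iS^{-1})_i\big)=Q\big((M_i)_i\big)
\]
whenever both $S$ and $S^{-1}$ have their entries in the ring $\Z[1/q]$. The
rows and columns of $S$ may be indexed by different sets, so in particular the
value is unchanged when the index set is renamed. We do not require $Q$ to be
computable.

Terms have {\it element variables}, which range over the structure, and {\it
number variables}, which range over $\Z$. They are formed by three rules.
\begin{itemize}
\item Number variables and atomic formulas, including equalities between
element variables, are terms.
\item If $t_1,\ldots,t_r$ are terms and $F:\Z^r\to\Z$ is any function, then the
{\it combination} $F(t_1,\ldots,t_r)$ is a term.
\item Let $t$ be a term, let $\bar x,\bar y$ be $\ell$-tuples of distinct
element variables with no variable in common, where $\ell\ge1$, and let
$\bar\nu$ be a $j$-tuple of distinct number variables. If $Q$ is $q$-stable for
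some prime $q$, then $Q[\bar x;\bar y;\bar\nu]\,t$ is a term in which these
variables are bound. Its value in a structure with universe $U$ is
$Q((M_i)_{i\in\Z^j})$. Here $M_i$ is indexed by $U^\ell$, and
$M_i(\bar b,\bar c)$ is the value of $t$ for $\bar x=\bar b$, $\bar y=\bar c$
and $\bar\nu=i$.
\end{itemize}
Values of terms are invariant under isomorphism. When a term is evaluated, the
elements assigned to its free element variables are its {\it parameters}.

The {\it depth} of a term is the largest number of operators on a branch of its
syntax tree. Its {\it arity} is the largest $\ell$ that it uses. It has {\it
width} at most $k$ if its arity is at most $k$ and each subterm has at most $k$
free element variables. A term is {\it $q$-stable} if all its operators are,
and it is {\it linear} if each of its operators is $2$-stable or $3$-stable. An
operator that has exactly one of these last two properties is {\it modular}.
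The {\it modular depth} of a linear term is the largest number of modular
operators on a branch.

\subsection{What linear terms express}\label{sec:express}

An operator can take several terms as arguments, since one can merge them using
an extra number variable and a combination. It can also take numerical
arguments. Indeed, a term in which $\bar x,\bar y$ are not free gives a
constant matrix, and the constant is the trace divided by the dimension. Both
of these are invariant under similarity.

\paragraph{\it Counting.} The number of elements that satisfy $\phi(x)$ is the
trace of the matrix with entries $M(b,c)=\phi(b)$. Hence counting, and with it
first-order quantification, uses only operators that are $q$-stable for every
$q$. The same is true of counting and quantification over numbers, which
involve only constant matrices.

\paragraph{\it Operators over a field.} If a field does not have characteristic
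$q$, there is a ring homomorphism from $\Z[1/q]$ to it. Thus any function of a
family of matrices over this field that is invariant under simultaneous
similarity gives a $q$-stable operator. This invariance is the defining
property of the linear-algebraic operators of~\cite{dgp}. Each of them is
therefore $2$-stable or $3$-stable.

\paragraph{\it Rank.} The rank operators of~\cite{dghl,gp} apply to a definable
matrix whose rows and columns are indexed by tuples of elements and of bounded
numbers. Adding dummy element variables only repeats rows or columns, so we may
assume that the two tuples of elements have the same positive length. The
matrix then consists of finitely many blocks $M_i$. Replacing every block by
$SM_iS^{-1}$ multiplies it on both sides by invertible block diagonal matrices.
So rank modulo $p$ is $q$-stable for all $q\ne p$.

When $p$ is an argument, we split the operator in two. The first returns the
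rank modulo $p$ if $p$ is an odd prime, and $0$ otherwise; it is $2$-stable.
The second returns the rank modulo $2$; it is $3$-stable. A combination selects
the required value. Hence every formula of $\FOR^*$ translates into a linear
term, whose modular depth is at most the nesting depth of the rank operators in
the formula. A formula of $\FOR$ mentions finitely many primes, and its
translation is $q$-stable for every other prime $q$.

\paragraph{\it Equations over the integers.} Represent a vector $b$ by a matrix
$B$ all of whose columns equal $b$. Then $My=b$ is solvable over $\Z[1/q]$ if
and only if $MY=B$ is, and this is a $q$-stable property. The system is
solvable over $\Z$ if and only if it is solvable over both $\Z[1/2]$ and
$\Z[1/3]$, because any power of $2$ is coprime to any power of $3$. So linear
terms express solvability over $\Z$.

\subsection{Composition}

Fix a bound $m\ge1$ on the arity. For each word $w$ whose letters are primes,
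we define a class $\T_w$ of terms. The class $\T_\epsilon$ consists of the
terms without operators. The class $\T_{wq}$ consists of all combinations of
terms in $\T_w$ and of terms $Q[\bar x;\bar y;\bar\nu]\,t$, where $t\in\T_w$,
the operator $Q$ is $q$-stable, and $\bar x$ has length at most $m$. Thus
$\T_w\subseteq\T_{wq}$. These classes play the part that iterated wreath
products play in~\cite{bsw}: each letter is a factor, which reads what the
earlier factors have computed.

Put $q_i=2$ for even $i$, and $q_i=3$ for odd $i$. In the next lemma, exponents
denote repetition in a word.

\begin{lem}\label{lem:words}
Let $t$ be a linear term of arity at most $m$ and depth at most $d$.
\begin{enumerate}[(a)]
\item We have $t\in\T_w$ for $w=(q_0q_1)^d$.
\item If $t$ has modular depth at most $r$, then $t\in\T_w$ for
$w=q_0^dq_1^d\cdots q_r^d$.
\end{enumerate}
\end{lem}

\begin{proof}
A $2$-stable or $3$-stable operator applied to a term of $\T_w$ gives a term of
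$\T_{wq_0q_1}$. This proves~(a).

For (b), put $w(i,j)=q_0^d\cdots q_{i-1}^dq_i^j$ for $0\le j\le d$. We show by
induction on terms that modular depth at most $i$ and depth at most $j$ imply
membership in $\T_{w(i,j)}$. The only case to consider is an operator $Q$
applied to a term $t'$. If $Q$ is $q_i$-stable, use $t'\in\T_{w(i,j-1)}$.
Otherwise $Q$ is modular, so $i\ge1$ and $Q$ is $q_{i-1}$-stable. Then
$t'\in\T_{w(i-1,j-1)}$, and the term lies in $\T_{w(i-1,j)}$. The word
$w(i-1,j)$ is a prefix of $w(i,j)$, so we are done.
\end{proof}


\section{Similarity in a Tree of Sums}\label{sec:similar}

Let $T$ be the complete ternary tree of height $h\ge1$, with root $\rho$ and a
set $L$ of $3^h$ leaves. We view it as a sum network over $\F_q$, in which the
inputs of a node are its children. For a node $v$, let $\one_v\in\F_q^L$ be the
indicator function of the set of leaves in its subtree. With the standard
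bilinear form on $\F_q^L$, every labelling $g$ satisfies
$g(v)=\ip{\one_v}{g}$.

\subsection{Recursive majority}

Define the {\it vote} of $(a,b,c)\in\F_q^3$ to be $b$ if $b=c$, and $a$
otherwise. If two of the arguments agree, the vote is their common value. For
$f\in\F_q^L$, let $\maj_v(f)$ be $f(v)$ when $v$ is a leaf, and otherwise the
vote of the values $\maj_u(f)$ at the three children $u$ of $v$. Write
$\maj=\maj_\rho$. The vote commutes with every permutation of $\F_q$, so
\begin{equation}\label{eq:equiv}
\maj(af+c\one_\rho)=a\,\maj(f)+c\qquad\text{for } a,c\in\F_q,\ a\ne0.
\end{equation}

Changing one leaf can change the recursive majority. The next lemma says that
this does not happen to functions with a short description. Its proof is the
classical counting argument for searching a ternary tree~\cite{parsons}.

\begin{lem}\label{lem:maj}
Let $Z$ be a set of at most $h$ nodes. Suppose that $f$ is a linear combination
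of the functions $\one_z$ with $z\in Z\cup\{\rho\}$, and that $f'$ agrees with
$f$ on all leaves outside $Z$. Then $\maj(f)=\maj(f')$.
\end{lem}

\begin{proof}
We show by induction on $i$ that if $v$ has height $i$ and
$\maj_v(f)\ne\maj_v(f')$, then the subtree of $v$ contains at least $i+1$ nodes
of $Z$. Applied to the root, this gives the lemma.

For a leaf the claim holds by assumption. Let $i>0$. The two majorities differ
at some child of $v$, so the subtree of this child contains at least $i$ nodes
of $Z$. Suppose that the subtrees of the other two children contain none. Then
each $\one_z$ with $z\in Z\cup\{\rho\}$ is constant on the union of their
leaves. Hence $f$ has a constant value $c$ on this union, and so does $f'$.
These two children have majority $c$ for both functions, and therefore
$\maj_v(f)=c=\maj_v(f')$, a contradiction.
\end{proof}

\subsection{The similarity lemma}

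Let $\Gamma=\{g\in\F_q^L:g(\rho)=0\}$, and suppose that this group acts on a
finite set $X$. A {\it support map} assigns to each $x\in X$ a set $\sigma(x)$
of nodes of $T$, in such a way that $\sigma$ is constant on orbits, and $gx=x$
whenever $g\in\Gamma$ vanishes at all nodes of $\sigma(x)$.

\begin{lem}[Similarity lemma]\label{lem:similar}
Let $\sigma$ be a support map with $|\sigma(x)|\le h/2$ for all $x\in X$, and
let $\lambda,\mu\in\F_q^L$. There is an $X\times X$ matrix $S$, invertible over
$\Z[1/q]$, with the following property. Let $(M_\kappa)_{\kappa\in\F_q^L}$ be
any family of integer $X\times X$ matrices such that
\begin{enumerate}[(i)]
\item $M_{\kappa+g}(gx,gy)=M_\kappa(x,y)$ for all $g\in\Gamma$; and
\item for fixed $x,y$, the entry $M_\kappa(x,y)$ depends only on the values of
$\kappa$ at those leaves that are members of $\sigma(x)\cup\sigma(y)$.
\end{enumerate}
Then $M_\mu=SM_\lambda S^{-1}$.
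\end{lem}

If $\lambda(\rho)=\mu(\rho)$, condition (i) already provides a permutation
matrix. The point is that the two sums may differ.

\begin{proof}
{\it The matrix $S$.} Let $\omega=e^{2\pi\sqrt{-1}/q}$. The characters of
$\Gamma$ are the maps $g\mapsto\omega^{\ip fg}$ with $f\in\F_q^L$. Two
functions $f$ give the same character exactly when they differ by a constant.
All sums over $f$ below run over a set of representatives modulo constants.

Let $P_g$ be the permutation matrix that sends the basis vector of $x$ to that
of $gx$, and put
\[
E_f=\frac1{|\Gamma|}\sum_{g\in\Gamma}\omega^{-\ip fg}P_g .
\]
These matrices are idempotents with sum $I$, the product of two with different
characters is zero, and $E_fP_g=P_gE_f=\omega^{\ip fg}E_f$. Put
$\delta=\mu-\lambda$ and
\[
\psi(f)=\ip f\delta-\delta(\rho)\,\maj(f).
\]
By~\eqref{eq:equiv}, adding a constant to $f$ does not change $\psi(f)$, and
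$\psi(af)=a\psi(f)$ for $a\ne0$. Define
\[
S=\sum_f\omega^{\psi(f)}E_f,\qquad\text{so that}\qquad
S^{-1}=\sum_f\omega^{-\psi(f)}E_f .
\]
On expanding the $E_f$, we find that the coefficient of $P_g$ in $S^{\pm1}$ is
\[
\frac1{|\Gamma|}\sum_f\omega^{\pm\psi(f)-\ip fg}.
\]
The sum is an algebraic integer. The automorphism $\omega\mapsto\omega^a$ of
$\mathbb Q(\omega)$ sends the summand for $f$ to the summand for $af$. So the
sum is fixed by the Galois group, and is therefore an ordinary integer. Since
$|\Gamma|$ is a power of $q$, both $S$ and $S^{-1}$ have entries in $\Z[1/q]$.

\medskip
{\it Reduction to blocks.} For an orbit $O$, let $D_O$ be the diagonal matrix
of its indicator function. It commutes with every $P_g$. Fix orbits $O,O'$ and
functions $f,f'$, and put
\[
K_\kappa=E_fD_OM_\kappa D_{O'}E_{f'} .
\]
It suffices to prove
\begin{equation}\label{eq:block}
K_\mu=\omega^{\psi(f)-\psi(f')}K_\lambda ,
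\end{equation}
since summing this over all $O,O',f,f'$ gives $M_\mu=SM_\lambda S^{-1}$. We may
assume that $K_\kappa\ne0$ for some $\kappa$.

Let $Z=\sigma(O)\cup\sigma(O')$, so that $|Z|\le h$, and let $W=Z\cap L$.
Condition (i) says that $M_{\kappa+g}=P_gM_\kappa P_g^{-1}$. Hence
\begin{equation}\label{eq:phase}
K_{\kappa+g}=\omega^{\ip{f-f'}g}K_\kappa\qquad\text{for } g\in\Gamma .
\end{equation}
By condition (ii), $K_\kappa$ depends only on the restriction of $\kappa$ to
$W$.

\medskip
{\it Comparing $f$ and $f'$.} First, $f$ is a linear combination of the
$\one_z$ with $z\in Z\cup\{\rho\}$. To see this, let $g$ be orthogonal to all
of these. Then $g\in\Gamma$, and $g$ fixes $O$ pointwise. Thus
\[
E_fD_O=E_fP_gD_O=\omega^{\ip fg}E_fD_O .
\]
Since $E_fD_O\ne0$, we get $\ip fg=0$, and the claim follows by duality.

Second, $f-f'$ is constant on $L\setminus W$. This set is nonempty, as
$|W|\le h<3^h$. If $u,u'$ belong to it, then $g=\one_u-\one_{u'}$ lies in
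$\Gamma$ and vanishes on $W$. Hence $K_{\kappa+g}=K_\kappa$ for all $\kappa$,
and~\eqref{eq:phase} gives $\ip{f-f'}g=0$, as required.

Let $c$ be the value of $f-f'$ on $L\setminus W$. Lemma~\ref{lem:maj} applies
to $f$ and $f'+c\one_\rho$, and with~\eqref{eq:equiv} it yields
\begin{equation}\label{eq:c}
c=\maj(f)-\maj(f').
\end{equation}

Finally, choose $u\in L\setminus W$ and put $g=\delta-\delta(\rho)\one_u$. Then
$g\in\Gamma$, and $\lambda+g$ agrees with $\mu$ on $W$. So
$K_\mu=K_{\lambda+g}=\omega^{\ip{f-f'}g}K_\lambda$. By~\eqref{eq:c},
\[
\ip{f-f'}g=\ip{f-f'}\delta-\delta(\rho)\,c=\psi(f)-\psi(f').
\]
This proves~\eqref{eq:block}.
\end{proof}


\section{Pairs and Confusion}\label{sec:confusion}

Let $C=(C_0,C_1)$ be a pair. An {\it occurrence} of $C_i$ in a structure is an
induced copy of $C_i$ in which no gate except the output is joined by an edge
to the rest of the structure. To {\it switch} the occurrence is to alter the
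relation $\One$ on it so that it becomes an occurrence of $C_{1-i}$.

We say that $C$ {\it confuses} a term $t$ if, in every structure and under
every assignment, switching an occurrence that contains no parameter leaves the
value of $t$ unchanged. It is essential that the surrounding structure is
arbitrary. This is what allows us to put circuits for one prime on top of
circuits for another.

Fix $m\ge1$, and let $T$ be the ternary tree of height $h=6m$. For a prime $q$,
view $T$ as a sum network over $\F_q$, choose a leaf $u$, and define a new pair
\[
T_q(C)=\big(T[C,\one_u],\ T[C,0]\big)
\]
with output $(\rho,0)$. This is a pair by Lemma~\ref{lem:network}. Let
$C^\epsilon$ be the basic pair, and put $C^{wq}=T_q(C^w)$.

\begin{thm}\label{thm:confusion}
For every word $w$ of primes, $C^w$ confuses all terms in $\T_w$.
\end{thm}

\begin{proof}
We use induction on $w$. A term without operators sees only its parameters, so
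the claim holds for the empty word.

Suppose that $C=C^w$ confuses all terms in $\T_w$. Consider a structure with
universe $U$ and an occurrence of one of the circuits of $T_q(C)$. For each
$\kappa\in\F_q^L$, let $A_\kappa$ be the structure obtained by turning this
occurrence into a copy of $T[C,\kappa]$. We show that if all its parameters lie
outside the occurrence, then a term of $\T_{wq}$ has the same value in all the
$A_\kappa$. This property is preserved by combinations, so there are two cases.

First let the term belong to $\T_w$. The copies of $C_0$ and $C_1$ at the
leaves of $T$ are occurrences in $A_\kappa$, and contain no parameters. We can
pass from any $A_\lambda$ to any $A_\mu$ by switching them one at a time. By
the induction hypothesis the value does not change.

Now let the term be $Q[\bar x;\bar y;\bar\nu]\,t$, where $t\in\T_w$, the
operator $Q$ is $q$-stable, and $\bar x$ has length $\ell\le m$. For
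$g\in\Gamma$ the map $\pi_g$ fixes the output $(\rho,0)$. Extended by the
identity outside the occurrence, it is therefore an isomorphism from $A_\kappa$
to $A_{\kappa+g}$ that fixes the parameters. In this way $\Gamma$ acts on $U$.
We define a support map as follows.
\begin{itemize}
\item A gate that lies on a leaf $v$ has support $\{v\}$.
\item For an inner node $v$, the OR gates on $v$ have support $\{v\}$, and the
support of an AND gate on $v$ is the set of children of $v$.
\item Elements outside the occurrence have empty support.
\end{itemize}
Let $X=U^\ell$, and give a tuple the union of the supports of its entries. This
is a support map whose values have size at most $3m=h/2$.

Fix a value $i$ for $\bar\nu$, and let $M^i_\kappa$ be the matrix defined by
$t$ in $A_\kappa$. Condition (i) of Lemma~\ref{lem:similar} holds because
$\pi_g$ is an isomorphism that fixes the parameters. For condition (ii), let
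$\bar b,\bar c\in X$, and suppose that $\kappa$ and $\kappa'$ agree on the
leaves in $\sigma(\bar b)\cup\sigma(\bar c)$. We pass from $A_\kappa$ to
$A_{\kappa'}$ by switching copies of $C_0$ and $C_1$ at other leaves. These
copies contain no entry of $\bar b$ or $\bar c$, and none of the original
parameters. Since $C$ confuses $t$, we have
$M^i_\kappa(\bar b,\bar c)=M^i_{\kappa'}(\bar b,\bar c)$.

Given $\lambda$ and $\mu$, the lemma now provides one matrix $S$, invertible
over $\Z[1/q]$, with $M^i_\mu=SM^i_\lambda S^{-1}$ for all $i$. Since $Q$ is
$q$-stable, the term has the same value in $A_\lambda$ and in $A_\mu$.
\end{proof}


\section{Applications}\label{sec:app}

Let $\widehat C^w_i$ be the circuit $C^w_i$ with one additional OR gate, the
{\it top gate}, whose only input is the output of $C^w_i$. The top gate is
false in $\widehat C^w_0$ and true in $\widehat C^w_1$, and it lies outside the
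occurrence of $C^w_i$. By Theorem~\ref{thm:confusion}, every term
$t(x)\in\T_w$ has the same value at the top gates of the two circuits.

We state our results for terms with one free variable $x$. They apply equally
to sentences about circuits in which a unary predicate marks one gate, since
this predicate can be replaced by equality with $x$.

\subsection{Circuit value}

\begin{thm}\label{thm:main}
For all $m,d\ge1$ there are two circuits on the same set of at most
$3^{18md}+1$ gates, and a gate that is true in one and false in the other, such
that every linear term $t(x)$ of arity at most $m$ and depth at most $d$ has
the same value at this gate in both circuits. In particular, no linear term
defines the circuit value query.
\end{thm}

\begin{proof}
Take $\widehat C^w_0$ and $\widehat C^w_1$ for $w=(q_0q_1)^d$, and apply
Lemma~\ref{lem:words}(a). It remains to count the gates. If the circuits of $C$
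have $n$ gates and $q\le3$, then those of $T_q(C)$ have
\[
3^hqn+\frac{3^h-1}2\,(q+q^3)\le3^h(3n+15)\le3^{9m}n
\]
gates. The word $w$ has $2d$ letters.
\end{proof}

\begin{cor}\label{cor:sep}
Least fixed-point logic is not contained in $\FOR^*$. Hence $\FOR$ is strictly
weaker than $\FPR$, and $\FOR^*$ is strictly weaker than $\FPR^*$.
\end{cor}

\begin{proof}
The circuit value query is definable in least fixed-point logic, and so in
$\FPR$ and $\FPR^*$. Formulas of $\FOR$ and $\FOR^*$ translate into linear
terms, by Section~\ref{sec:express}.
\end{proof}

\subsection{Colour refinement}

Colour refinement computes the coarsest partition of a structure in which
elements of the same class satisfy the same unary relations, and have equally
many in-neighbours and equally many out-neighbours in each class. It is the
simplest of the standard tests for graph isomorphism. Nevertheless, no bounded
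number of rounds of linear algebra can replace it.

\begin{cor}\label{cor:cr}
No linear term $t(x,y)$ expresses that $x$ and $y$ are in the same class of
this partition.
\end{cor}

\begin{proof}
Given $t$, choose $m$ and $w$ with $t\in\T_w$. In the disjoint union of two
copies of $\widehat C^w_0$, an automorphism exchanges the two top gates, so
they are in the same class. Now switch the occurrence of $C^w_0$ in one copy.
The value of $t$ at the two top gates does not change. But they are now in
different classes, because gates in one class have the same truth value, by
induction on the length of the longest path that ends in either of them.
\end{proof}

\subsection{Nested rank operators}

In first-order logic with solvability quantifiers for one prime field, nested
quantifiers can be replaced by a single one~\cite{dghkp}. Rank logic with two
primes has no normal form of this kind, at any level.

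\begin{thm}\label{thm:nesting}
For every $r\ge0$ there is a formula $\theta(x)$ of $\FOR$ that is not
equivalent to any linear term of modular depth at most $r$, and in which the
rank operators use only the primes $2$ and $3$ and are nested to depth $r+1$.
In particular, $\theta$ is not equivalent to any formula of $\FOR^*$ whose rank
operators are nested to depth at most $r$.
\end{thm}

\begin{proof}
We construct a formula that gives the value of the top gate of
$\widehat C^w_0$ and of $\widehat C^w_1$ for all $m,d\ge1$, where
$w=q_0^d\cdots q_r^d$. The theorem then follows from Lemma~\ref{lem:words}(b).

Each of these circuits is assembled from constants, the top gate, and copies of
the circuit for $T$ over $\F_2$ or $\F_3$. Such a copy is in {\it block} $i$ if
it comes from a letter of the factor $q_i^d$ of $w$. The OR gates on the inner
nodes of a copy over $\F_q$ have exactly $q^2$ inputs. So a first-order formula
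can tell whether an AND gate was introduced for the prime $q$. For each AND
gate of this kind, with inputs $z_1,z_2,z_3$ and successor $z$, consider the
equation
\begin{equation}\label{eq:system}
y_z=y_{z_1}+y_{z_2}+y_{z_3}
\end{equation}
over $\F_q$. Call the resulting system $\Sigma_q$. It has an unknown for every
gate. Call a gate {\it plain} if it is neither an AND gate nor the top gate.
Only the unknowns of plain gates occur in the equations.

We claim that $\Sigma_q$ has a solution whose zeros are exactly the true plain
gates. Give the value $1$ to all gates that are not plain. Say that a value is
{\it suitable} for a plain gate if it is zero precisely when the gate is true.
We assign suitable values from the top down, one copy of $T$ at a time,
beginning with any suitable value at the output of $C^w$. Suppose that a copy
with labelling $\lambda$ has received a suitable value at its output
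$(\rho,0)$. If the copy is over the other prime, give arbitrary suitable values
to its other gates $(v,a)$. If it is over $\F_q$, choose $c\ne0$ such that
$-c\lambda(\rho)$ is the value at its output, and put
\[
y_{(v,a)}=c\,(a-\lambda(v)).
\]
These values satisfy~\eqref{eq:system}, and they are suitable by
Lemma~\ref{lem:network}. In both cases the outputs of the copies immediately
below have received suitable values, so we can continue. This proves the claim.

Put $\theta_{-1}(x)=\One(x)$. For $0\le i\le r$, extend $\Sigma_{q_i}$ by the
equations $y_z=0$ for all gates $z$ that satisfy $\theta_{i-1}$ and are not AND
gates. Let $\theta_i(x)$ say that $y_x=0$ in every solution of the extended
system. Each gate contributes at most one equation, so the system has a matrix
indexed by gates, which is first-order definable from $\theta_{i-1}$. Moreover,
$\theta_i(x)$ holds if and only if replacing column $x$ by zeros lowers the
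rank. So $\theta_i$ can be written with rank operators nested to depth $i+1$.

By induction on $i$, the formula $\theta_i$ holds only at true plain gates,
since the solution in the claim satisfies the extended system. In particular
$\theta_{i-1}$ implies $\theta_i$. Conversely, $\theta_i$ holds at all true
constants and at all true OR gates of blocks $0,\ldots,i$. Indeed, a true OR
gate $z$ of block $i$ is the successor of an AND gate whose inputs are true
plain gates. Their unknowns are forced to be zero, by induction on $i$ and on
the position in the circuit, and then~\eqref{eq:system} forces $y_z=0$.

Thus $\theta_r$ holds exactly at the true plain gates, and we can take
$\theta(x)=\exists z\,(E(z,x)\wedge\theta_r(z))$.
\end{proof}


\section{A Polynomial Bound for Fixed Primes}\label{sec:poly}

The circuits $C^w$ grow exponentially with $w$, because no subcircuit is
shared. When all operators are stable for the same prime, sharing is possible.

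\begin{thm}\label{thm:poly}
Fix a prime $q$ and an integer $k\ge1$. For every $d\ge2$ there are two
circuits on the same set of $O(d^2\log^2d)$ gates, and a gate that is true in
one and false in the other, such that every $q$-stable term $t(x)$ of width at
most $k$ and depth at most $d$ has the same value at this gate in both
circuits.
\end{thm}

For counting logic, polynomial lower bounds on depth are known; see Berkholz
and Nordstr\"om~\cite{bn}. Counting logic can count walks in logarithmic
depth~\cite{lps}, so one expects those bounds to extend to operators of
characteristic $0$. The interest of the theorem lies in positive
characteristic, where counting logic cannot simulate the operators at any
depth.

\subsection{The network}

Put $h=6k$, $H=(2k+1)d+1$ and $K=k\,3^h$. Let $B$ be the least positive integer
with $2^B>(qHB\,3^h)^K$. Then $B=O(\log d)$.

The network $N$ consists of {\it units} $(s,b)$, where $1\le s\le H$ and
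$1\le b\le B$. Each unit contains a ternary tree of height $h$, whose root we
call $z_{s,b}$. Each leaf of this tree is the last node of a path, called a
{\it wire}, that begins at a source of its own. These wires also belong to the
unit. Let $J$ be the set of all wires, so $|J|=HB\,3^h$. For a wire $j$ of the
unit $(s,b)$, put $s(j)=s$.

Choose vectors $c_j\in\{0,1\}^B$, for $j\in J$, such that any $K$ or fewer of
them are linearly independent over $\F_q$. This can be done greedily, since at
each step at most $(q|J|)^K<2^B$ vectors are combinations of fewer than $K$
earlier ones. After its source, wire $j$ has one node for each pair $(s,b)$
with $s<s(j)$ and $c_j(b)=1$, in lexicographic order. The inputs of this node
are the preceding node of the wire and the root $z_{s,b}$.

{\it Layer} $s$ consists of the wire nodes introduced for the pairs $(s,b)$,
together with the inner nodes of the trees of the units $(s,b)$. The network is
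acyclic. Every node other than a root has exactly one successor, which is in
the same unit. All successors of $z_{s,b}$ are in layer $s$.

We identify labellings with vectors in $\F_q^J$, and put
$A_\lambda=N[C^\epsilon,\lambda]$. Each wire has at most $HB+1$ nodes, so
$A_\lambda$ has $O((HB)^2)=O(d^2\log^2d)$ gates.

\subsection{Wires that a term cannot see}

\begin{prop}\label{prop:wire}
Let $t$ be a $q$-stable term of width at most $k$ and depth at most $e$, and
fix an assignment. Let $j$ be a wire with $s(j)>(2k+1)e$ on which no parameter
lies. Then the value of $t$ in $A_\lambda$ does not depend on the coordinate
$\lambda_j$.
\end{prop}

\begin{proof}
We use induction on $t$. The claim is clear for atomic formulas and number
variables, and is preserved by combinations. So let
$t=Q[\bar x;\bar y;\bar\nu]\,t'$, and put $s_0=(2k+1)(e-1)$. Let $G$ be the set
of all $g\in\F_q^J$ such that $t$ has the same value in $A_\lambda$ and
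$A_{\lambda+g}$ for every $\lambda$. This is a subgroup of $\F_q^J$, and hence
a subspace. We must show that it contains the basis vector of $j$. We begin by
exhibiting two kinds of vectors in $G$.

\medskip
{\it Vectors that fix the parameters.} Let $Y$ consist of the nodes on which
parameters lie, together with their inputs. If $g$ vanishes on $Y$, then
$\pi_g$ fixes the parameters, and so $g\in G$ by Lemma~\ref{lem:network}.

\medskip
{\it Vectors in a free unit.} Call a unit $(s,b)$ {\it free} if $s>s_0$ and no
parameter lies on it. We claim that $G$ contains every vector supported on the
wires of a free unit. Identify these wires with the leaves of the tree of the
unit, fix the labels of all other wires, and let $\kappa$ range over the
labellings of the wires of this unit.

If $g\in\Gamma$ is extended by zeros, then $g$ is constant along each wire of
the unit. It vanishes at the root of the unit, and hence at all nodes outside
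the unit. So $\pi_g$ fixes all gates outside the unit, including the
parameters. Give these gates empty support. Give every gate on a wire of the
unit the support $\{v\}$, where $v$ is the leaf in which the wire ends. Treat
the inner nodes of the tree, and tuples, as in the proof of
Theorem~\ref{thm:confusion}. The supports of tuples have size at most
$3k=h/2$.

The matrices defined by $t'$ satisfy condition (i) of Lemma~\ref{lem:similar},
because $\pi_g$ is an isomorphism. For condition (ii), consider a wire of the
unit whose leaf is not in $\sigma(\bar b)\cup\sigma(\bar c)$. No entry of
$\bar b$ or $\bar c$ lies on it, and no parameter of $t$ does. Since $s>s_0$,
the induction hypothesis shows that the entry at $(\bar b,\bar c)$ does not
depend on its label. The lemma and the $q$-stability of $Q$ now give the claim.

\medskip
{\it The two kinds suffice.} Let $\alpha$ be a linear form on $\F_q^J$ that
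vanishes on the vectors of both kinds. By duality, it is enough to show that
the coefficient of $\lambda_j$ in $\alpha$ is zero.

Since $\alpha$ vanishes on the first kind, we can write
$\alpha(\lambda)=\sum_{y\in Y}a_y\lambda(y)$. For a node $v$, put
$\alpha_v=\sum_{y\in Y}a_y\,p(v,y)$, where $p(v,y)\in\F_q$ counts the paths
from $v$ to $y$, including the path of length zero if $v=y$. The coefficient of
the label of a wire in $\alpha$ is the value $\alpha_v$ at its source $v$. If
no parameter lies on $v$ or on a successor of $v$, then $v\notin Y$, and so
\begin{equation}\label{eq:back}
\alpha_v=\sum_{v'\text{ successor of }v}\alpha_{v'} .
\end{equation}
By~\eqref{eq:back}, $\alpha_v$ is constant on a free unit. Since $\alpha$
vanishes on the vectors of the second kind, this constant is zero.

Choose $s$ with $s_0<s\le(2k+1)e$ such that no parameter lies in layer $s$ or
on a unit $(s,b)$. This is possible because there are $2k+1$ candidates, and
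each of the at most $k$ parameters excludes at most two. Note that $s<s(j)$.

Let $i$ be any wire with $s(i)>s$. Its nodes in layer $s$ are consecutive, and
there is at least one since $c_i\ne0$. By~\eqref{eq:back}, $\alpha_v$ has the
same value $\beta_i$ at all of them. Every unit $(s,b)$ is free,
and~\eqref{eq:back} applies to its root. Therefore
\[
0=\alpha_{z_{s,b}}=\sum_{i\,:\,s(i)>s}\beta_i\,c_i(b)
\qquad\text{for } b=1,\ldots,B.
\]
In this sum $\beta_i=0$ unless a parameter lies on the unit of wire $i$, since
all the other units concerned are free. That leaves at most $k\,3^h=K$ wires.
Their vectors $c_i$ are linearly independent, so all the $\beta_i$ vanish.

No parameter lies on wire $j$, so by~\eqref{eq:back} the value $\alpha_v$ is
constant along the whole of this wire. At its source it therefore equals
$\beta_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $j$ be a wire of the unit $(H,1)$, and let $\mu$ be its basis vector. Then
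$\mu(z_{H,1})=1$, so the gate $(z_{H,1},0)$ is true in $A_0$ and false in
$A_\mu$. This gate does not lie on $j$, and $s(j)=H>(2k+1)d$. Apply
Proposition~\ref{prop:wire}.
\end{proof}

\begin{cor}\label{cor:stages}
The circuit value query is not defined by any formula of $\FPR$ whose fixed
points are all reached within $n^{o(1)}$ stages on circuits with at most $n$
gates.
\end{cor}

\begin{proof}
Suppose that there is such a formula, with a bound $f(n)=n^{o(1)}$ on the
number of stages, and with fixed points nested to depth $r$. Choose a prime $q$
that it does not mention. Unfold each fixed point $f(n)$ times in the usual
way, by substituting the formula for one stage into the next. This gives a
$q$-stable term that is correct on circuits with at most $n$ gates. Its width
is bounded independently of $n$, and its depth is $O(f(n)^r)=n^{o(1)}$. If $n$
is the size bound of Theorem~\ref{thm:poly} and $d$ is large, this depth is
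less than $d$, a contradiction.
\end{proof}


\section{Conclusion and further research}

Linear algebra, nested to any fixed depth and in any mixture of
characteristics, is no substitute for recursion. The reason is the one found
in~\cite{bsw} for operators that count paths: a suitable term with many holes
absorbs one operator, and such terms can be substituted into each other. Our
proofs depend on the symmetries of the circuits. They say nothing about ordered
structures, and do not separate complexity classes.

For linear terms in general our bound on the depth is only logarithmic, so we
have not proved Corollary~\ref{cor:stages} for $\FPR^*$. To do so by the
present method, one would have to share subcircuits between layers that use
different primes. The symmetries of an upper layer permute whole copies of the
lower ones, and we do not see how to reconcile this with sharing.

Theorem~\ref{thm:nesting} also needs two primes, and it leaves open whether
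nested rank operators for a single prime form a strict hierarchy. Finally, the
induction in Section~\ref{sec:confusion} uses linear algebra only through
Lemma~\ref{lem:similar}. It would be interesting to know which other operators,
for instance those that compute the order of a definable permutation group,
admit a lemma of the same kind.

\end{document}
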